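\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\no}{\nabla_\omega}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tc}{\widetilde{c}_1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avt}[1]{\langle #1\rangle_{\widetilde M_\kappa}}

\title{A short derivation of the continuum Vicsek model with anisotropy and density-dependent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
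We give a short proof, in every dimension, of Frouvelle's theorem on the formal hydrodynamic limit of a kinetic Vicsek model with anisotropic observation and density-dependent parameters.

The derivation does not require the generalized collisional invariants to be determined. One energy estimate gives both the local equilibrium and a first-order corrector. Once an explicit quadratic polynomial is subtracted from the odd part of this corrector, the equation for the orientation follows from the Cauchy--Schwarz inequality.

The coefficients are expressed through the order parameter and a single Rayleigh quotient. We prove that they are those of the original theorem, after correction of a misplaced factor in one term.
\end{abstract}

\section{Introduction}

In the Vicsek model~\cite{V}, particles of constant speed turn towards the mean direction of their neighbors, up to some noise. At large scale the state of the system is described by a density~$\rho$ and an orientation~$\Omega$. Conservation of mass gives an equation for~$\rho$. Momentum is not conserved, and the difficulty is to find an equation for~$\Omega$.

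Degond and Motsch~\cite{DM} solved this problem by introducing generalized collisional invariants. Frouvelle~\cite[Theorem~1]{F} extended their formal limit to all dimensions, to anisotropic observation kernels, and to a relaxation rate and a noise which depend on the density. His proof characterizes the invariants by duality as solutions of an elliptic equation on the sphere. It solves this equation, separates variables, solves a singular differential equation in a weighted space, and applies the maximum principle. The kinetic equation, with two operators coming from the anisotropy, is then integrated against the invariants, which involves tensor moments up to order three.

The later derivations known to us also rest on the determination of these invariants; see~\cite{DFL} and the survey~\cite{D}. For related models, Bostan and Carrillo~\cite{BC} and Aceves-S\'anchez, Bostan, Carrillo and Degond~\cite{ABCD} obtain them as the kernel of the adjoint linearized operator and study them through orthogonal symmetries. They also provide the solvability conditions in the Chapman--Enskog and Hilbert expansions of~\cite{DY,DMA}, and they are used in the convergence proof of~\cite{JXZ} for the basic model.

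The goal of this paper is to prove Frouvelle's theorem without this step. Since~$\Omega$ is by definition the direction of the flux, the first-order correction to the equilibrium carries no flux orthogonal to~$\Omega$. We compute this transverse flux and write that it vanishes. The observation which makes this possible is that, up to an explicit polynomial change of the corrector, all the relevant source terms add up to one linear function~$V\cdot\omega$. The flux created by such a source is~$mV$, where~$m$ is a Rayleigh quotient. The derivation solves no differential equation, uses no coordinates on the sphere, and is the same in all dimensions. Its analytic tools are the Poincar\'e inequality, weak compactness in~$H^1$ and the Cauchy--Schwarz inequality.

Several ingredients are borrowed. First-order correctors appear in~\cite{DY,ABCD,DMA}, and reflections are used to cancel integrals in~\cite{ABCD}. The number~$m$ is the square of a weighted~$H^{-1}$ norm. The variational description of such norms is classical (see~\cite{KV}), and they are used for plane rotators in~\cite{BGP}. Our contribution is the reduction to a single linear source, and the resulting expressions of the coefficients.

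In Section~\ref{models}, we present the kinetic and continuum models. In Section~\ref{derivation}, we state and prove the theorem. In Section~\ref{coefficients}, we convert our coefficients into the form given in~\cite{F}. One term printed there has an extra factor~$\kappa$, whose origin is located in Remark~\ref{misprint}. No result of the papers cited above is used in the proofs.

\section{Kinetic and continuum dynamics}
\label{models}

\subsection{Starting point: the mean-field equation}

Let~$n\geqslant2$ and let~$\Sp$ be the unit sphere of~$\R^n$. We write~$P_\omega=\mathrm{Id}-\omega\otimes\omega$, and~$\no$ for the tangential gradient. The density and the flux of a distribution~$f(x,\omega,t)\geqslant0$ are $\rho_f=\int_\Sp f\dd\omega$ and~$j_f=\int_\Sp\omega f\dd\omega$. The model of~\cite{F} is
\begin{equation}
\partial_tf+\omega\cdot\nabla_xf
=\no\cdot\Big(\sqrt{d(\bar\rho)}\,\no\big(\sqrt{d(\bar\rho)}\,f\big)-\nu(\bar\rho)\,f\,P_\omega\bar\omega\Big).
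\label{kinetic}
\end{equation}
Here a particle in state~$(x,\omega)$ observes the density~$\bar\rho$ and the direction~$\bar\omega=J/|J|$, where
\begin{equation}
\bar\rho=\int_{\R^n}\widetilde K\big(|\xi|,\tfrac{\xi}{|\xi|}\cdot\omega\big)\rho_f(x+\xi,t)\dd\xi,\qquad
J=\int_{\R^n}K\big(|\xi|,\tfrac{\xi}{|\xi|}\cdot\omega\big)j_f(x+\xi,t)\dd\xi.
\label{observed}
\end{equation}
The relaxation rate~$\nu$ and the noise intensity~$d$ are positive~$C^1$ functions of the density. We set~$\kappa=\nu/d$, and a dot denotes the derivative with respect to the density.

The kernels are integrable against~$1+|\xi|$ and have integral~$1$. For~$K$ this is a normalization, since a positive factor does not change~$\bar\omega$. By invariance under the orthogonal group, there are constants~$\alpha$ and~$\ta$ such that
\begin{equation}
\int_{\R^n}K\big(|\xi|,\tfrac{\xi}{|\xi|}\cdot\omega\big)\,\xi\dd\xi=\alpha\,\omega,\qquad
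\int_{\R^n}\widetilde K\big(|\xi|,\tfrac{\xi}{|\xi|}\cdot\omega\big)\,\xi\dd\xi=\ta\,\omega.
\label{alpha}
\end{equation}

\subsection{The continuum model and its coefficients}

The limit system, for~$\rho>0$ and~$\Omega\in\Sp$, is
\begin{gather}
\partial_t\rho+\nabla_x\cdot(c_1\rho\,\Omega)=0,\label{mass}\\
\rho\,\big(\partial_t\Omega+c_2(\Omega\cdot\nabla_x)\Omega\big)+\lambda\,P_\Omega\nabla_x\rho=0.\label{orientation}
\end{gather}
To define the coefficients, fix~$\kappa>0$ and~$\Omega\in\Sp$, and write
\[
\omega=u\,\Omega+v,\qquad u=\omega\cdot\Omega,\qquad v=P_\Omega\,\omega.
\]
We introduce the von Mises distribution and the corresponding average:
\[
M_{\kappa\Omega}(\omega)=\frac{e^{\kappa u}}{Z(\kappa)},\qquad Z(\kappa)=\int_\Sp e^{\kappa u}\dd\omega,\qquad
\av{\varphi}=\int_\Sp\varphi\,M_{\kappa\Omega}\dd\omega.
\]
The words \emph{even} and \emph{odd} always refer to the isometry~$\sigma:u\Omega+v\mapsto u\Omega-v$. Since $M_{\kappa\Omega}$ is even, odd functions have zero average. For a unit vector~$e\perp\Omega$, let
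\begin{equation}
m=\sup_{\substack{\varphi\in H^1(\Sp)\\ \varphi\text{ not constant}}}\frac{\av{(e\cdot v)\,\varphi}^2}{\av{|\no\varphi|^2}},\qquad
\beta_0=\frac{\av{(e\cdot v)^2}}{m},\qquad
\beta_1=\frac{\av{u\,(e\cdot v)^2}}{m}.
\label{def_m}
\end{equation}
The choice~$\varphi=e\cdot v$ shows that~$m>0$. The Poincar\'e inequality shows that~$m<\infty$, because~$\av{e\cdot v}=0$. By orthogonal invariance, these three numbers depend only on~$\kappa$ and~$n$. With~$\kappa=\kappa(\rho)$ and~$d=d(\rho)$, the coefficients are
\begin{gather}
c_1=\av{u},\qquad \tc=\frac{\beta_0-(n-1)}{\kappa},\qquad c_2=\tc-\alpha\,d\,\frac{\kappa+\beta_1}2,\label{def_c}\\
\lambda=\frac1\kappa+\rho\,\frac{\dot\kappa}{\kappa}\Big[\tc-c_1+\ta\,d\,\frac{\kappa-\beta_1}2\Big]+\ta\,\rho\,\dot d\,\frac{\beta_0}{2\kappa}.\label{def_lambda}
\end{gather}

\section{Derivation of the continuum model}
\label{derivation}

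\subsection{Step 1: change of scale}

Let~$\T=\partial_t+\omega\cdot\nabla_x$. In the variables~$\eps x$ and~$\eps t$, equation~\eqref{kinetic} becomes
\begin{equation}
\eps\,\T f^\eps=\no\cdot\Big(\bar d^\eps\,\no f^\eps+\tfrac12f^\eps\,\no\bar d^\eps-\bar d^\eps\kappa(\bar\rho^\eps)\,f^\eps P_\omega\bar\omega^\eps\Big),\qquad \bar d^\eps=d(\bar\rho^\eps).
\label{scaled}
\end{equation}
Here~$\bar\rho^\eps$ and~$\bar\omega^\eps=J^\eps/|J^\eps|$ are given by~\eqref{observed}, with~$f^\eps$ in place of~$f$ and~$x+\eps\xi$ in place of~$x+\xi$. We write~$\rho^\eps$ and~$j^\eps$ for the density and the flux of~$f^\eps$, and~$\Omega^\eps=j^\eps/|j^\eps|$.

The theorem of~\cite{F} is a formal limit: the existence, regularity and convergence of~$f^\eps$ are assumed, and the limit is identified. The following hypothesis says exactly what we assume.

\begin{itemize}
\item[(H)] The functions~$f^\eps\geqslant0$ are~$C^1$ on~$\R^n\times\Sp\times(0,T)$. As~$\eps\to0$, the functions $f^\eps$, $\partial_tf^\eps$, $\nabla_xf^\eps$ converge locally uniformly to~$f^0$, $\partial_tf^0$, $\nabla_xf^0$. For each~$t$, $\nabla_xf^\eps$ is bounded uniformly in~$(x,\omega,\eps)$. For~$(x,t)$ in an open set~$U$, we have~$j_{f^0}\neq0$, and~\eqref{scaled} holds in the weak sense in~$\omega$.
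\end{itemize}

We set~$\rho=\rho_{f^0}$ and~$\Omega=j_{f^0}/|j_{f^0}|$. These functions are~$C^1$ on~$U$, and~$\rho\geqslant|j_{f^0}|>0$. The observed quantities have the following Taylor expansions, which are those of~\cite{F}. A proof is given in Appendix~\ref{appendix}.

\begin{lemma}\label{taylor}
Under~\textup{(H)}, for each~$(x,t)\in U$,
\[
\frac{\bar\rho^\eps-\rho^\eps}{\eps}\to\ta\,\omega\cdot\nabla_x\rho\ \text{ in }C^1(\Sp),\qquad
\frac{\bar\omega^\eps-\Omega^\eps}{\eps}\to\alpha\,(\omega\cdot\nabla_x)\Omega\ \text{ in }C^0(\Sp).
\]
\end{lemma}

\subsection{Step 2: identification of the limit}

\begin{thm}\label{main}
Under~\textup{(H)}, we have~$f^0=\rho\,M_{\kappa(\rho)\Omega}$ for~$(x,t)\in U$, and~$(\rho,\Omega)$ solves \eqref{mass}--\eqref{orientation} on~$U$, with the coefficients~\eqref{def_c}--\eqref{def_lambda}.
\end{thm}

The rest of this section is the proof. We work at a fixed point~$(x,t)\in U$.

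\subsubsection{Equilibrium and corrector}

Let~$\kappa^\eps=\kappa(\rho^\eps)$ and~$M^\eps=M_{\kappa^\eps\Omega^\eps}$, and define~$\eta^\eps$ by
\[
f^\eps=\rho^\eps M^\eps(1+\eps\,\eta^\eps).
\]
The functions~$f^\eps$ and~$\rho^\eps M^\eps$ have the same mass, and both have a flux parallel to~$\Omega^\eps$. Hence
\begin{equation}
\int_\Sp\eta^\eps M^\eps\dd\omega=0,\qquad\int_\Sp\eta^\eps\,P_{\Omega^\eps}\omega\;M^\eps\dd\omega=0.
\label{constraints}
\end{equation}
We insert~$\no f^\eps=\kappa^\eps f^\eps P_\omega\Omega^\eps+\eps\rho^\eps M^\eps\no\eta^\eps$ in~\eqref{scaled} and divide by~$\eps$. For all $\varphi\in H^1(\Sp)$, this gives
\begin{equation}
\int_\Sp\varphi\,\T f^\eps\dd\omega=\int_\Sp\big(f^\eps w^\eps-\bar d^\eps\rho^\eps M^\eps\no\eta^\eps\big)\cdot\no\varphi\dd\omega,
\label{weak}
\end{equation}
where
\[
w^\eps=\bar d^\eps\,P_\omega\frac{\kappa(\bar\rho^\eps)\,\bar\omega^\eps-\kappa^\eps\Omega^\eps}{\eps}-\frac{\no\bar d^\eps}{2\eps}.
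\]
By Lemma~\ref{taylor}, $w^\eps$ converges uniformly to~$P_\omega w$, with
\begin{equation}
w=\alpha\nu\,(\omega\cdot\nabla_x)\Omega+\ta\,d\dot\kappa\,(\omega\cdot\nabla_x\rho)\,\Omega-\tfrac12\ta\,\dot d\,\nabla_x\rho.
\label{def_w}
\end{equation}
From now on~$\nu$, $d$, $\kappa$ and their derivatives are evaluated at~$\rho$.

Take~$\varphi=\eta^\eps$ in~\eqref{weak}. For small~$\eps$, the functions~$\T f^\eps$ and~$f^\eps w^\eps$ are uniformly bounded, and~$\bar d^\eps$, $\rho^\eps$, $M^\eps$ lie between two positive constants. So, in~$L^2(\Sp)$ and with constants independent of~$\eps$,
\[
\|\no\eta^\eps\|^2\lesssim\|\eta^\eps\|+\|\no\eta^\eps\|\lesssim\|\no\eta^\eps\|,
\]
by the Poincar\'e inequality and the first relation of~\eqref{constraints}. Thus~$\eta^\eps$ is bounded in~$H^1(\Sp)$, and therefore~$f^0=\rho M_{\kappa\Omega}$. This holds at every point of~$U$.

Since~$\av v=0$, we have~$j_{f^0}=c_1\rho\,\Omega$. The choice~$\varphi=1$ in~\eqref{weak} then gives~\eqref{mass}. Finally, let~$\eta$ be the weak limit in~$H^1(\Sp)$ of a subsequence of~$\eta^\eps$. Passing to the limit in \eqref{weak} and~\eqref{constraints}, we obtain
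\begin{equation}
\av{\varphi\,\T\log f^0}=\av{(w-d\,\no\eta)\cdot\no\varphi}\quad\text{for all }\varphi\in H^1(\Sp),\qquad\av{\eta\,v}=0.
\label{corrector}
\end{equation}

\subsubsection{Linear sources}

The next lemma gives the transverse flux created by a linear source.

\begin{lemma}\label{response}
Let~$V\perp\Omega$, and let~$\chi\in H^1(\Sp)$ satisfy
\begin{equation}
\av{\no\chi\cdot\no\varphi}=\av{(V\cdot v)\,\varphi}\quad\text{for all }\varphi\in H^1(\Sp).
\label{linear}
\end{equation}
Then~$\av{\chi\,v}=mV$.
\end{lemma}

\begin{proof}
Let~$y=\av{\chi\,v}$ and~$E=\av{|\no\chi|^2}$. Taking~$\varphi=\chi$ gives~$V\cdot y=E$. The definition of~$m$, with~$e$ parallel to~$y$, gives~$|y|^2\leqslant mE$. By~\eqref{linear} and the Cauchy--Schwarz inequality, $\av{(V\cdot v)\varphi}^2\leqslant E\av{|\no\varphi|^2}$ for all~$\varphi$, so~$m|V|^2\leqslant E$. Hence
\[
|y-mV|^2\leqslant mE-2mE+mE=0.\qedhere
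\]
\end{proof}

To bring~\eqref{corrector} to the form~\eqref{linear}, we use three identities. For a constant vector~$Y\perp\Omega$ and~$\varphi\in H^1(\Sp)$,
\begin{align}
\av{Y\cdot\no\varphi}=\av{\no(Y\cdot v)\cdot\no\varphi}&=\av{(n-1+\kappa u)(Y\cdot v)\,\varphi},\label{I1}\\
\av{(uY-(Y\cdot v)\Omega)\cdot\no\varphi}&=\kappa\,\av{(Y\cdot v)\,\varphi},\label{I2}\\
\av{(uY+(Y\cdot v)\Omega)\cdot\no\varphi}&=\av{\no(u\,Y\cdot v)\cdot\no\varphi}.\label{I3}
\end{align}
The first two are integrations by parts, with~$\no M_{\kappa\Omega}=\kappa M_{\kappa\Omega}P_\omega\Omega$. In~\eqref{I1}, the field $P_\omega Y$ has divergence~$-(n-1)Y\cdot v$ and component~$-u\,Y\cdot v$ along~$\Omega$. In~\eqref{I2}, the field is an infinitesimal rotation, hence tangent and divergence free, and its component along~$\Omega$ is~$-Y\cdot v$. The third identity is the product rule.

\subsubsection{The equation for the orientation}

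We test~\eqref{corrector} against an odd function~$\varphi$. On the left-hand side, only the odd part of $\T\log f^0$ contributes. Since~$Z'/Z=c_1$ and the derivatives of~$\Omega$ are orthogonal to~$\Omega$,
\[
\T\log f^0=\big(\tfrac1\rho+\dot\kappa\,(u-c_1)\big)\T\rho+\kappa\,v\cdot\T\Omega,\qquad
\T=\partial_t+u\,\Omega\cdot\nabla_x+v\cdot\nabla_x.
\]
Write~$N=(\Omega\cdot\nabla_x)\Omega$ and~$p=P_\Omega\nabla_x\rho$. The odd part is then~$(a+\kappa u\,b)\cdot v$, where
\begin{equation}
a=\kappa\,\partial_t\Omega+\big(\tfrac1\rho-\dot\kappa\,c_1\big)p,\qquad b=N+\tfrac{\dot\kappa}{\kappa}\,p.
\label{ab}
\end{equation}
On the right-hand side, \eqref{def_w} reads~$w=uA+(B\cdot v)\Omega+C+w'$, where
\begin{equation}
A=\alpha\nu\,N,\qquad B=\ta\,d\dot\kappa\,p,\qquad C=-\tfrac12\ta\,\dot d\,p,
\label{ABC}
\end{equation}
and~$w'=\alpha\nu\,(v\cdot\nabla_x)\Omega+\ta\,(d\dot\kappa\,u-\tfrac12\dot d)(\Omega\cdot\nabla_x\rho)\,\Omega$. We have~$w'(\sigma\omega)=\sigma w'(\omega)$ and $\no\varphi(\sigma\omega)=-\sigma\no\varphi(\omega)$, so~$w'\cdot\no\varphi$ is odd and has zero average. For the same reason,~$\eta$ can be replaced by its odd part~$\eta_o$, which still satisfies~$\av{\eta_ov}=0$. We are left with
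\[
\av{(a+\kappa u\,b)\cdot v\;\varphi}=\av{(uA+(B\cdot v)\Omega+C-d\,\no\eta_o)\cdot\no\varphi}.
\]

The vectors~$a,b,A,B,C$ are orthogonal to~$\Omega$. We apply~\eqref{I1} with~$Y=b$, \eqref{I2} with $Y=\frac12(A-B)$, and~\eqref{I3} with~$Y=\frac12(A+B)$. The last equation becomes
\[
\av{(V\cdot v)\,\varphi}=\av{\no(q-d\,\eta_o)\cdot\no\varphi},
\]
where
\[
V=a-(n-1)\,b-\tfrac\kappa2(A-B),\qquad q=\big(C-b+\tfrac u2(A+B)\big)\cdot v.
\]
It also holds for even~$\varphi$, since both sides then vanish. So Lemma~\ref{response} applies to~$\chi=q-d\,\eta_o$. Because~$\av{\eta_ov}=0$, the unknown corrector disappears, and we get
\[
mV=\av{q\,v}.
\]
By isotropy in~$v$ and~\eqref{def_m}, we have~$\av{u^k(Y\cdot v)\,v}=m\beta_kY$ for~$Y\perp\Omega$ and~$k=0,1$. Therefore~$V=\beta_0(C-b)+\frac12\beta_1(A+B)$, that is,
\[
a+\kappa\,\tc\,b-\frac{\kappa+\beta_1}2\,A+\frac{\kappa-\beta_1}2\,B-\beta_0\,C=0.
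\]
We insert~\eqref{ab}--\eqref{ABC} and multiply by~$\rho/\kappa$. The result is~$\rho\,(\partial_t\Omega+c_2N)+\lambda\,p=0$, with~$c_2$ and~$\lambda$ given by~\eqref{def_c}--\eqref{def_lambda}. This is~\eqref{orientation}, and Theorem~\ref{main} is proved.\qed

\begin{remark}
Taking~$Y=e$ and~$\varphi=e\cdot v$ in~\eqref{I2} and~\eqref{I1} gives
\[
\beta_0=\frac{c_1}{\kappa\,m},\qquad\beta_1=\frac{\kappa-n\,c_1}{\kappa^2\,m}.
\]
So, apart from the order parameter~$c_1$, the only function of~$\kappa$ to be computed is~$m$.
\end{remark}

\begin{remark}
A solution of~\eqref{linear} is a generalized collisional invariant in the sense of~\cite{DM,F}. In the proof above, the function~$\chi$ is supplied by the kinetic solution itself, and we need to know neither its form nor its sign.
\end{remark}

\section{Comparison with the original coefficients}
\label{coefficients}

This section plays no role in the derivation. Its purpose is to write~\eqref{def_c}--\eqref{def_lambda} in the notation of~\cite{F}, which we first recall.

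Let~$u=\cos\theta$ with~$\theta\in[0,\pi]$, and let~$\mathcal V=\{\gamma\,|\,(\sin\theta)^{\frac n2-1}\gamma\in H^1_0(0,\pi)\}$. The function~$g_\kappa(\theta)=h_\kappa(\cos\theta)\sin\theta$ of~\cite{F} is the element of~$\mathcal V$ such that
\begin{equation}
\Big\langle g_\kappa'\,\gamma'+\frac{n-2}{\sin^2\theta}\,g_\kappa\,\gamma\Big\rangle=\av{\gamma\,\sin\theta}\quad\text{for all }\gamma\in\mathcal V.
\label{def_g}
\end{equation}
Hardy's inequality~$\|z/\sin\theta\|_{L^2}\lesssim\|z'\|_{L^2}$ on~$H^1_0(0,\pi)$ shows that the additional integrability condition imposed on~$\mathcal V$ in~\cite{F} is automatic. It also shows that the left-hand side of~\eqref{def_g} is a scalar product whose norm is equivalent to~$\|(\sin\theta)^{\frac n2-1}\gamma\|_{H^1}$. So~$g_\kappa$ is well defined, by the Riesz theorem. The coefficients of~\cite{F} are written with the averages
\[
\avt{F(u)}=\frac{\av{F(u)\,g_\kappa\sin\theta}}{\av{g_\kappa\sin\theta}}.
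\]

\begin{prop}\label{dictionary}
We have~$\av{g_\kappa\sin\theta}=(n-1)\,m>0$, and
\[
\beta_0=n-1+\kappa\,\avt{u},\qquad\frac{\kappa+\beta_1}2=n\,\avt{u}+\kappa\,\avt{u^2}.
\]
\end{prop}

\begin{proof}
Write~$v=\sin\theta\,\zeta$, with~$\zeta$ in the unit sphere of~$\Omega^\perp$. On this sphere,~$(e\cdot\zeta)^2$ has mean~$\frac1{n-1}$ and~$-\Delta_\zeta(e\cdot\zeta)=(n-2)\,e\cdot\zeta$. (For~$n=2$, we have~$\zeta=\pm e$ and~$\Delta_\zeta=0$.) The map~$\gamma\mapsto\gamma(\theta)\,e\cdot\zeta$ is bounded from the dense subspace~$C_c^\infty(0,\pi)$ of~$\mathcal V$ to~$H^1(\Sp)$. Hence~$\psi=g_\kappa(\theta)\,e\cdot\zeta$ belongs to~$H^1(\Sp)$.

For~$\varphi$ smooth on~$\Sp$, let~$\gamma(\theta)$ be the mean of~$\varphi\,e\cdot\zeta$ with respect to~$\zeta$. It is smooth on~$[0,\pi]$ and vanishes at both ends, so it belongs to~$\mathcal V$. For this~$\gamma$, equation~\eqref{def_g} reads
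\begin{equation}
\av{\no\psi\cdot\no\varphi}=\av{(e\cdot v)\,\varphi},
\label{psi}
\end{equation}
and this extends to~$\varphi\in H^1(\Sp)$ by density. Lemma~\ref{response} gives $m=\av{(e\cdot v)\psi}=\frac1{n-1}\av{g_\kappa\sin\theta}$. It follows that~$\av{F(u)(e\cdot v)\psi}=m\avt{F(u)}$.

Taking~$\varphi=e\cdot v$ in~\eqref{psi} and using~\eqref{I1}, we get the formula for~$\beta_0$. Taking~$\varphi=u\,e\cdot v$, and adding~\eqref{I2} and~\eqref{I3} applied to~$\psi$, we get
\[
m\,\frac{\kappa+\beta_1}2=\av{u\,e\cdot\no\psi}=\av{e\cdot\no(u\psi)}+\av{u\,(e\cdot v)\psi}=m\,\avt{n\,u+\kappa\,u^2},
\]
where the last equality is~\eqref{I1} applied to~$u\psi$.
\end{proof}

Substituting in~\eqref{def_c}--\eqref{def_lambda}, we find~$c_1=\av{\cos\theta}$, $\tc=\avt{\cos\theta}$, and
\begin{align}
c_2&=\tc-\alpha\,d\,\big(n\,\tc+\kappa\,\avt{\cos^2\theta}\big),\nonumber\\
\lambda&=\frac1\kappa+\rho\,\frac{\dot\kappa}\kappa\Big[\tc-c_1+\ta\,d\,\big(\kappa\,\avt{\sin^2\theta}-n\,\tc\big)\Big]+\frac{\ta\,\rho\,\dot d}{2\kappa}\,(n-1+\kappa\,\tc).
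\label{old_lambda}
\end{align}
These are the coefficients of~\cite[Theorem~1 and Proposition~3.2]{F}, with one correction.

\begin{remark}\label{misprint}
In the arXiv text of~\cite{F}, the last term of~\eqref{old_lambda} has denominator~$2$ instead of~$2\kappa$. This comes from a transcription slip in Appendix~A.2 there. The expression obtained for~$\widetilde P(\rho M_{\kappa\Omega})$ contains the term
\[
\tfrac12\rho\,\dot d\,(\kappa\cos\theta+n-1)\,(\omega\cdot\nabla_x\rho)\,M_{\kappa\Omega},
\]
which agrees with our vector~$C$, by~\eqref{I1}. When this term is copied into the function called~$\gamma_2$, the factor~$\dot d$ becomes~$\dot d\kappa$. Without this extra factor, the formula $\lambda=\frac1\kappa\avt{\gamma_2}$ of~\cite{F} gives exactly~\eqref{old_lambda}. The correction has no effect if~$\widetilde K$ is isotropic or if~$d$ is constant.
\end{remark}

\section{Conclusion}

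The equation for the orientation expresses that the first-order corrector has no transverse flux. For this model, that flux can be computed without finding the corrector or the generalized collisional invariants. The anisotropy only adds the three vectors~$A$, $B$, $C$ to the computation, and it brings no new function of~$\kappa$.

As in~\cite{F}, the result identifies the limit of a convergent family of solutions of the mean-field equation. We do not address the existence of such a family, nor the derivation of this equation from the particle system.

\appendix
\section{Proof of Lemma~\ref{taylor}}
\label{appendix}

We omit the time variable. Fix~$\omega_0\in\Sp$. For a rotation~$R$, the change of variable~$\xi\mapsto R\xi$ gives
\[
\frac{\bar\rho^\eps(x,R\omega_0)-\rho^\eps(x)}{\eps}
=\int_{\R^n}\widetilde K\big(|\xi|,\tfrac\xi{|\xi|}\cdot\omega_0\big)\,\frac{\rho^\eps(x+\eps R\xi)-\rho^\eps(x)}{\eps}\dd\xi.
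\]
The right-hand side makes sense for every matrix~$R$, which we let vary in a bounded set. By~(H), the difference quotient in the integral and its first derivatives in~$R$ are bounded by a constant times~$|\xi|$. For each~$\xi$, they converge uniformly in~$R$ to~$R\xi\cdot\nabla_x\rho(x)$ and its derivatives. By dominated convergence and~\eqref{alpha}, the integral tends to~$\ta\,R\omega_0\cdot\nabla_x\rho$, in the~$C^1$ sense with respect to~$R$. Locally on~$\Sp$, we can write~$\omega=R(\omega)\omega_0$ with a rotation depending smoothly on~$\omega$. This proves the first limit.

The same argument gives~$(J^\eps-j^\eps)/\eps\to\alpha\,(\omega\cdot\nabla_x)j_{f^0}$, uniformly in~$\omega$. The map $j\mapsto j/|j|$ is smooth near~$j_{f^0}(x)\neq0$, so the second limit follows from the chain rule.\qed

\end{document}
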